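\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}[Prop]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Prop]{Remark}
\newcommand{\R}{\mathbf R}
\newcommand{\e}{\varepsilon}
\newcommand{\Oi}{O(\varepsilon^\infty)}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\supp}{\operatorname{Supp}}
\newcommand{\ms}{\mu\!\operatorname{Supp}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\sh}{\mathbin{\#}}

\begin{document}

\title[Oceanic waves in a non-zonal current]{Trapping of Rossby waves and sharp dispersion of Poincar\'e waves in a non-zonal current}
\author{Claude}
\date{Autonomous unpublished manuscript}

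\begin{abstract}
We study the rotating shallow water equations linearized around a compactly supported two-dimensional current, in the semiclassical regime of Gallagher, Paul and Saint-Raymond. Those authors left open the trapping of Rossby waves in longitude. We prove that every nonzero current traps, in both directions, the Rossby waves issued from an explicit nonempty open subset of phase space. If the current avoids the equator, we find the optimal frequency threshold for confinement to its support, and the leakage is exponentially small up to times of order $1/\e$.

For Poincar\'e waves we remove the assumption that the zonal frequency does not vanish. We prove a two-sided estimate which determines exactly which of them disperse.
\end{abstract}

\maketitle

\section{Introduction}

This paper improves the main theorem of Gallagher, Paul and Saint-Raymond \cite{GPS}. Before stating our results in Section~\ref{results}, we recall the model, what is known about it, and the questions which remained open.

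\subsection{The model}
Let $x_1\in\R$ be the longitude, $x_2\in\R$ the latitude, $b(x_2)$ the Coriolis parameter and $\bar u(x)$ a stationary current maintained by the wind. In the scaling of \cite{CGPS,GPS}, small fluctuations $\eta$ of the height and $u$ of the velocity obey
\begin{equation}\label{SW}
\begin{aligned}
&\partial_t\eta+\e^{-1}\nabla\cdot u+\bar u\cdot\nabla\eta=0,\\
&\partial_tu+\e^{-2}b\,u^\perp+\e^{-1}\nabla\eta+\bar u\cdot\nabla u+u\cdot\nabla\bar u=0,
\end{aligned}
\end{equation}
where $u^\perp=(-u_2,u_1)$ and $\e$ is small. Data of wavelength $\e$ generate fast Poincar\'e waves and slow Rossby waves. The model was proposed to explain persistent oceanic eddies: the fast waves should leave, and the current should retain some of the slow ones.

\subsection{Methods and results in \cite{CGPS} and \cite{GPS}}
Cheverry, Gallagher, Paul and Saint-Raymond \cite{CGPS} treated zonal currents $\bar u=(\bar u_1(x_2),0)$, for which the Rossby rays form an integrable system. They characterized the trapped Rossby waves by a subset of phase space, which has codimension one under additional assumptions. They obtained the dispersion of Poincar\'e waves from Bohr--Sommerfeld quantization.

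The paper \cite{GPS} deals with compactly supported currents depending on both variables (see also the survey \cite{Pa}). It uses a semiclassical diagonalization and Mourre estimates. For data microlocalized in a compact set disjoint from $\{\xi_1=0\}$, its Theorem~1 states that
\begin{enumerate}
\item both waves stay away from the set where the eigenvalues of the symbol cross;
\item the Poincar\'e wave is $\Oi$ on compact sets at each time $t>0$;
\item the microsupport of the Rossby wave is bounded in $x_2$, uniformly in time.
\end{enumerate}
We know of no later improvement of that statement.

\subsection{Limitations of these results}
The theorem of \cite{GPS} gives no confinement in $x_1$, and so does not produce eddies. This question is raised in \cite[Section 5.3]{GPS}. The theorem also excludes all zonal wavelengths much longer than $\e$. Finally, its third assertion needs an additional hypothesis, as the example in Remark~\ref{counter} shows.

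\section{Main results and strategy of the proof}\label{results}

\subsection{Assumptions and notation}
We assume throughout that $\bar u\in C_c^\infty(\R^2;\R^2)$ and that
\begin{equation}\label{hypb}
b\in C^\infty(\R;\R),\qquad \lim_{|x_2|\to\infty}|b(x_2)|=\infty,\qquad\text{the zeros of $b$ are simple.}
\end{equation}
This is weaker than the assumptions of \cite{GPS}, where the derivatives of $b$ satisfy symbol estimates and all critical points of $b^2$ are nondegenerate.

Set $v=(v_0,v_1,v_2)=(\eta,u_1,u_2)$ and $D=-i\nabla$. Then \eqref{SW} reads $i\e^2\partial_tv=Pv$, where $-P$ is the operator $A$ of \cite{GPS}. The Weyl symbol of $P$ is
\begin{equation}\label{symbol}
p=H(x,\xi)+\e\,\bar u\cdot\xi+\e^2M(x),\qquad
H=\begin{pmatrix}0&\xi_1&\xi_2\\ \xi_1&0&ib\\ \xi_2&-ib&0\end{pmatrix},
\end{equation}
with $M=\frac i2\operatorname{div}\bar u-i\operatorname{diag}(0,\nabla\bar u)$. The operator $P-\e^2M$ is a symmetric first order system with propagation speed bounded in $x$, so it is essentially self-adjoint on $C_c^\infty$ \cite{Ch}. Hence $U(t)=e^{-itP/\e^2}$ is a group, and
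\begin{equation}\label{growth}
e^{-m|t|}\|w\|\le\|U(t)w\|\le e^{m|t|}\|w\|,\qquad m:=\|M\|_{L^\infty}.
\end{equation}
Here and below $\|\cdot\|$ is the $L^2(\R^2)$ norm or the associated operator norm. Supports propagate at speed at most $\e^{-1}+\|\bar u\|_{L^\infty}$.

A bounded family $w_\e$ in $L^2$ is \emph{microlocalized} in a compact set $\cC\subset\R^4$ if $\Op(\chi)w_\e=w_\e+\Oi$ for every $\chi\in C_c^\infty$ equal to one near $\cC$. In particular no mass lies at infinity. We write $\ms w_\e$ for the semiclassical wave front set.

The eigenvalues of $H$ are $0$ and $\pm r$, where
$$r:=\big(\xi_1^2+\xi_2^2+b^2(x_2)\big)^{1/2}.$$
On $\{r>0\}$ the Rossby Hamiltonian is
\begin{equation}\label{tauR}
\tau_R=\bar u(x)\cdot\xi-\frac{b'(x_2)\,\xi_1}{r^2},
\end{equation}
and $\Phi_t$ denotes its flow, whose trajectories we call rays. (In \cite{GPS} the second term has the opposite sign. This amounts to changing $b$ into $-b$, which preserves all the assumptions.)

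We now define the trapped set. Let $K=\supp\bar u$. For $\rho>0$ put
$$\Sigma_\rho=\{x\in\partial K,\ r\ge\rho\}\cup\{x\in K,\ r=\rho\},\qquad E_\rho=\sup_{\Sigma_\rho}|\tau_R|,$$
$$\cT_\rho=\{x\in K,\ r\ge\rho,\ |\tau_R|>E_\rho\},\qquad\cT=\bigcup_{\rho>0}\cT_\rho .$$
As $\cT_\rho$ does not meet $\Sigma_\rho$, it is open and invariant under $\Phi_t$. If $b$ does not vanish on $K$ and $\rho<\min_K|b|$, then $E_\rho$ equals
$$E_K:=\max_{\partial K}\frac{|b'|}{2|b|},$$
and $\cT_\rho=\{x\in K,\ |\tau_R|>E_K\}$.

\subsection{Statement of the main results and organization of the paper}

\begin{Thm}\label{main}
Assume \eqref{hypb}. Let $v_{\e,0}$ be microlocalized in a compact set $\cC\subset\{r>0\}$, which may intersect $\{\xi_1=0\}$. Then $U(t)v_{\e,0}=v^R_\e(t)+v^P_\e(t)$, where $v^R_\e$ and $v^P_\e$ are exact solutions, microlocalized in $\cC$ at time zero, with the following properties. We write $\cC_R=\ms v^R_\e(0)$.
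\begin{enumerate}
\item\label{p1} There is $\alpha>0$ such that $\ms v^R_\e(t)$ and $\ms v^P_\e(t)$ lie in $\{r\ge\alpha\}$ for all $t\in\R$. Moreover $v^R_\e(t)$ is microlocalized in $\Phi_t(\cC_R)$, and this set is its microsupport.

\item\label{p2} For all $T>0$ and $N\in\mathbf N$ there is $C$ such that, uniformly for $|t|\le T$,
\begin{align}
\|\langle x_1\rangle^{-N}v^P_\e(t)\|&\le C\,\|\langle tD_1\rangle^{-N}v^P_\e(0)\|+\Oi,\label{upper}\\
\|\langle tD_1\rangle^{-N}v^P_\e(0)\|&\le C\,\|\langle x_1\rangle^{-N}v^P_\e(t)\|+\Oi.\label{lower}
\end{align}
In \eqref{upper} one may replace $v^P_\e(0)$ by $v_{\e,0}$.

\item\label{p3} If $\tau_R$ does not vanish on $\cC_R$, then $\ms v^R_\e(t)$ is bounded in $x_2$, uniformly in $t\in\R$.

\item\label{p4} If $\cC_R\subset\cT$, then for every neighborhood $\Omega$ of $K$ and every $N$,
\begin{equation}\label{trap1}
\forall t\in\R,\qquad\|v^R_\e(t)\|_{L^2(\R^2\setminus\Omega)}\le C_N\,\e^Ne^{(m+1)|t|}.
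\end{equation}
If in addition $b\neq0$ on $K$ and $|\tau_R|>E_K$ on $\cC_R$, the decomposition can be chosen so that, for some $c=c(\Omega)>0$,
\begin{equation}\label{trap2}
\forall t\in\R,\qquad\|v^R_\e(t)\|_{L^2(\R^2\setminus\Omega)}\le C\,e^{-c/\e}e^{(m+1)|t|}.
\end{equation}
\end{enumerate}
\end{Thm}

Note that $D_1=-i\partial_1$ carries no factor $\e$. If $\cC$ avoids $\{\xi_1=0\}$, the data have zonal frequencies $|D_1|\ge c/\e$, and \eqref{upper} gives the local decay stated in \cite{GPS}, with the rate $C_N(\e/|t|)^N$. Frequencies $|D_1|\ge\e^{-\delta}$, for any $\delta>0$, are already enough for an $\Oi$ bound at each $t\ne0$.

Together, \eqref{upper} and \eqref{lower} give a necessary and sufficient condition. \emph{For fixed $t\neq0$, $v^P_\e(t)$ tends to zero in $L^2_{\rm loc}$ if and only if $\|\mathbf 1_{|D_1|\le\lambda}v^P_\e(0)\|\to0$ for every $\lambda>0$.} For instance, the datum $(0,0,a(x)e^{ix_2/\e})$ with $0\neq a\in C_c^\infty$ is a Poincar\'e wave up to $O(\e)$, and it does not disperse.

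Suppose $\|v^R_\e(0)\|$ is bounded from below. By \eqref{growth} and \eqref{trap1}, the fraction of the Rossby energy lying outside $\Omega$ is $\Oi$ for $|t|\le A|\log\e|$, whatever the constant $A$. Under \eqref{trap2} this fraction is exponentially small for $|t|\le c'/\e$.

The second theorem shows that trapping occurs for every current.

\begin{Thm}\label{size}
Assume \eqref{hypb} and $\bar u\not\equiv0$. Set $V=\|\bar u\|_{L^\infty}$ and $\beta=\max_K|b'|$.
\begin{enumerate}
\item\label{q1} The set $\cT$ contains $\{|\bar u(x)\cdot\xi|>3\sqrt{V\beta}\}$.
\item\label{q2} If $b\ne0$ on $K$, the threshold $E_K$ is optimal: whenever $0<|E|<E_K$, some ray with $\tau_R=E$ starts in $\{\bar u\neq0\}$ and leaves $K$.
\item\label{q3} If $\operatorname{div}\bar u=0$, then for every $E\neq0$ there is an open set $\cT'$, intersecting $\{\tau_R=E\}$, whose rays remain above $K$ for all $t\ge0$. If $\cC_R\subset\cT'$, then $\|v^R_\e(t)\|_{L^2(\R^2\setminus\Omega)}=\Oi$ for each $t\ge0$ and each neighborhood $\Omega$ of $K$.
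\end{enumerate}
\end{Thm}

Thus, above a point where $\bar u\ne0$, all covectors outside a strip are trapped. On the circle $|\xi|=k$, only a proportion $O(1/k)$ of the directions can escape.

Our proofs do not rely on those of \cite{GPS}. They are organized as follows.

\subsubsection{Separation of the modes}
Section~\ref{modes} uses almost invariant projectors instead of a diagonalization. Their construction is classical \cite{HS,PST}. The formula for $\tau_R$ is due to \cite{CGPS,GPS}; we recover it from the potential vorticity equation.

\subsubsection{Dispersion of Poincar\'e waves}
In Section~\ref{poincare} we replace Mourre estimates by an almost conserved Lorentz boost. This is in the spirit of Klainerman's vector fields \cite{Kl} and of the module regularity of \cite{HMV}. The meridional component of the current destroys the conservation of the usual boost. The main point is that an explicit correction restores it.

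\subsubsection{Trapping of Rossby waves}
Section~\ref{rossby} contains the study of the rays and the proof of trapping. The system becomes elliptic away from $\{\tau_R=E\}$ once the potential vorticity equation is added to it. This gives resolvent bounds across a barrier surrounding the current, exponential ones being obtained by Agmon's method \cite{Ag}. Since we never follow the waves along the rays in this argument, the Ehrenfest time plays no role.

The scales involved are familiar in oceanography: $|b'|/(2|b|)$ is the largest frequency of a free Rossby wave \cite{Gi}, and $\sqrt{\beta/V}$ is the Rhines wavenumber \cite{Rh}. The mechanism behind Theorem~\ref{size}(\ref{q3}) is absorption at a critical layer. It appears for zonal currents in \cite{CGPS}; see also the related wave capture of \cite{BM}.

\section{Separation of the modes}\label{modes}

\subsection{Symbols}
We call \emph{shell} a set $\{\alpha\le r\le\alpha'\}$ with $0<\alpha<\alpha'$. By \eqref{hypb}, $x_2$ and $\xi$ are bounded on a shell. Let $\cS$ be the space of $\e$-dependent $3\times3$ matrix symbols on $\{r>0\}$ whose derivatives of all orders are bounded on each shell, uniformly in $\e$. We identify two symbols whose difference is $\Oi$ in this sense. The Moyal expansion
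$$a\sh c=ac+\frac\e{2i}\{a,c\}+\cdots,\qquad\{a,c\}=\nabla_\xi a\cdot\nabla_xc-\nabla_xa\cdot\nabla_\xi c,$$
is local and makes $\cS$ an associative algebra. Commutators and powers of symbols refer to $\#$; juxtaposition is the pointwise product. The symbols supported in a shell form an ideal $\cS_c$.

For $a\in\cS_c$, $\Op(a)$ is the Weyl quantization, with its kernel multiplied by a fixed cutoff in $x-y$ equal to one near $0$. This changes the operator by $\Oi$ and makes the growth of $b$ irrelevant. We use the standard calculus \cite[Chapter 4]{Zw}: $\Op(a)$ is uniformly bounded, and $\Op(a)\Op(c)=\Op(a\sh c)+\Oi$. The same composition rule holds when one factor is $P$, $\e D_1$, or a function of $x$ with bounded derivatives of all orders. The remainders stay $\Oi$ after composition with powers of $D$.

For a time dependent symbol set
$$\dot a:=\partial_ta+i\e^{-2}[p,a].$$
This is a derivation for $\#$. For $a(t)\in\e^{-k}\cS_c$ we have, locally uniformly in $t$,
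\begin{equation}\label{heis}
\frac d{dt}\,U(-t)\Op(a(t))U(t)=U(-t)\Op(\dot a(t))U(t)+\Oi .
\end{equation}

\subsection{The projectors}
Let $\Pi_+,\Pi_-,\Pi_R$ be the rank one spectral projectors of $H$ for the eigenvalues $\lambda_\pm=\pm r$ and $\lambda_R=0$.

\begin{Lem}\label{proj}
There are $\pi_\nu\in\Pi_\nu+\e\cS$, for $\nu\in\{+,-,R\}$, such that
$$\pi_\nu\sh\pi_{\nu'}=\delta_{\nu\nu'}\pi_\nu,\qquad\pi_++\pi_-+\pi_R=1,\qquad[p,\pi_\nu]=0 .$$
For $f\in C_c^\infty(]0,\infty[)$ there are $f_\pm\in\cS_c$, supported in $\{r\in\supp f\}$, such that
$$[p,f_\pm]=0,\qquad f_\pm\sh\pi_\pm=\pi_\pm\sh f_\pm=f_\pm,$$
and $f_\pm=\pi_\pm$ at the points where $f$ equals one near $r$.
\end{Lem}

\begin{proof}
For $z\notin\{0,\pm r\}$, the symbol $z-p$ has a formal Moyal inverse $q(z)=\sum\e^kq_k(z)$, with $q_0=(z-H)^{-1}$. Each $q_k$ is rational in $z$ with poles only at $0,\pm r$, and $q_k=O(z^{-2})$ at infinity for $k\ge1$. For a polynomial $g$ put
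$$g_\nu=\frac1{2\pi i}\oint g(z)q(z)\,dz,$$
the contour being a small circle around $\lambda_\nu$. It can be taken locally independent of $(x,\xi)$. Then $g_\nu$ commutes with $p$, and the resolvent identity gives $g_\nu\sh\tilde g_{\nu'}=\delta_{\nu\nu'}(g\tilde g)_\nu$. The choice $g=1$ defines $\pi_\nu$. The sum of the $\pi_\nu$ is one, because of the behaviour of $q_k$ at infinity.

By the residue theorem, the coefficient of $\e^k$ in $g_\nu$ is a finite sum $\sum_lc_{\nu,k,l}\,g^{(l)}(\lambda_\nu)$, with $c_{\nu,k,l}\in\cS$ independent of $g$. Define $f_\pm$ by this formula with $g(z)=f(\pm z)$, and sum the series by Borel's lemma. At a given point and a given order in $\e$, each required identity is a linear relation between finitely many derivatives of $g$ at $\lambda_\pm$. It holds for polynomials, hence for all smooth $g$.
\end{proof}

\subsection{The Rossby Hamiltonian and the decomposition}
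The kernel of $H$ is spanned by $n=(b,-i\xi_2,i\xi_1)^T$, and $|n|=r$. The row $n^*$ is the symbol of the potential vorticity
$$Qv=bv_0+\e\partial_2v_1-\e\partial_1v_2 .$$
A direct computation gives the exact identity
\begin{equation}\label{PV}
Q\,H(x,\e D)v=i\e\,b'v_2 .
\end{equation}
Writing $e_2^T=(0,0,1)$, it follows that $\e^{-1}n^*\sh p$ has principal part $ib'e_2^T+(\bar u\cdot\xi)n^*$. Moreover
\begin{equation}\label{PV2}
\big(ib'e_2^T+(\bar u\cdot\xi)n^*\big)n=r^2\tau_R .
\end{equation}

Let $\cB=\pi_R\sh\cS\sh\pi_R$. Since $\Pi_R$ has rank one, every element of $\cB$ equals $\pi_R\sh\gamma\sh\pi_R$ modulo $\e\cB$, for some scalar symbol $\gamma$. Since $H\Pi_R=0$, the symbol $h:=\e^{-1}p\sh\pi_R$ belongs to $\cB$. Take principal parts in $n^*\sh h=(\e^{-1}n^*\sh p)\sh\pi_R$ and apply them to $n$. By \eqref{PV2},
\begin{equation}\label{h}
h\in\tau_R\Pi_R+\e\cS .
\end{equation}

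Fix $\chi_0\in C_c^\infty(\{r>0\})$ equal to one near $\cC$, and define
$$v^R_\e(t)=U(t)\Op(\pi_R\sh\chi_0)v_{\e,0},\qquad v^P_\e(t)=U(t)v_{\e,0}-v^R_\e(t).$$
Both are microlocalized in $\cC$ at time zero. For any $\chi\in C_c^\infty(\{r>0\})$ equal to one near $\cC_R$, Lemma~\ref{proj} gives, modulo $\Oi$,
\begin{equation}\label{polar}
v^R_\e(0)=\Op(\pi_R\sh\chi)v^R_\e(0)=\Op(\pi_R\sh\chi\sh\pi_R)v^R_\e(0).
\end{equation}
By \eqref{growth}, all the assertions of Theorem~\ref{main} except \eqref{trap2} are unaffected if an $\Oi$ term is moved from $v^P_\e(0)$ to $v^R_\e(0)$. We shall use this freedom to obtain \eqref{trap2}.

\section{Study of the Poincar\'e waves}\label{poincare}

\subsection{Microlocalization}
Choose $f\in C_c^\infty(]0,\infty[)$ equal to one near $[\min_\cC r,\max_\cC r]$. Set $F_\pm=\Op(f_\pm)$ and $F=F_++F_-$. By Lemma~\ref{proj}, both $Fv_{\e,0}$ and $Fv^P_\e(0)$ equal $v^P_\e(0)+\Oi$. By \eqref{heis}, $F$ commutes with $U(t)$ modulo $\Oi$. Hence, locally uniformly in $t$,
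\begin{equation}\label{Floc}
v^P_\e(t)=Fv^P_\e(t)+\Oi .
\end{equation}
So $v^P_\e(t)$ is confined to a fixed shell. This proves the Poincar\'e part of Theorem~\ref{main}(\ref{p1}).

\subsection{An almost conserved boost}
For a scalar symbol $Z\in\e^{-1}\cS$ define
$$\cF_k[Z]=\sum_{l\le k}Z^l\sh\cS .$$
Since $Z$ is scalar, $[Z,\cS]\subset\cS$. Therefore $\cF_k[Z]\sh\cF_l[Z]\subset\cF_{k+l}[Z]$. Note also that $\cF_1[Z]=Z\cS+\cS$, with the pointwise product. A subset of $\cF_k[Z]$ is called bounded if its coefficients can be chosen bounded in $\cS$. All the statements below are uniform in this sense for $|t|\le T$.

Fix a sign $\nu=\pm$ and write $\pi=\pi_\nu$, $\Pi=\Pi_\nu$. Let $\phi\in C^\infty(\R)$ be odd and constant near $+\infty$, with $0\le\phi'\le1$ and $\phi(s)=s$ for $|s|\le2T$. Introduce the scalar symbols
$$y=\frac{\phi(\e x_1)}\e,\qquad Y_t=\frac{t\xi_1}\e,\qquad Z_t=\nu ry-Y_t,\qquad g(x)=\int_0^{x_2}\partial_1\bar u_2(x_1,s)\,ds .$$
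The first three are in $\e^{-1}\cS$, and $Y_t$ is the symbol of $tD_1$. The function $\partial_1y$ is in $\cS$. The function $g$ is in $\cS$ and has compact support in $x_1$. The corrected boost is
$$J_t=\pi\sh\big(y\sh p-Y_t-t\,g\sh p\big)\sh\pi .$$

\begin{Lem}\label{boost}
One has $J_t\in Z_t\Pi+\cS$ and $\dot J_t\in\cF_1[Z_t]$. Moreover
\begin{equation}\label{module}
\pi\sh\cF_k[Z_t]\subset\sum_{l\le k}\pi\sh J_t^l\sh\cS .
\end{equation}
\end{Lem}

\begin{proof}
The first assertion follows from $\Pi H\Pi=\nu r\Pi$.

Let $G$ be $y$ or $g$. As $p$ is affine in $\xi$, we have exactly $i[p,G]=\e\nabla_\xi p\cdot\nabla G$, and $\nabla G\in\cS$. Differentiating $H\Pi=\nu r\Pi$ gives $\Pi(\partial_{\xi_j}H)\Pi=\nu r^{-1}\xi_j\Pi$. Since $\pi$ commutes with $p$,
$$i\e^{-2}[p,\pi\sh G\sh p\sh\pi]\in\e^{-1}(\xi\cdot\nabla G)\Pi+\cS .$$
Likewise $i[p,\xi_1]=-\e\,\partial_{x_1}p$ and $\partial_{x_1}H=0$, so
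$$i\e^{-2}[p,\pi\sh Y_t\sh\pi]\in-\e^{-1}t\,(\partial_1\bar u\cdot\xi)\Pi+\cS .$$
Finally $\partial_tJ_t\in-\e^{-1}\xi_1\Pi+\cS$. When we add these contributions, the terms containing $\xi_2$ cancel, because $\partial_2g=\partial_1\bar u_2$. We are left with
$$\dot J_t\in\e^{-1}\big(\phi'(\e x_1)-1\big)\xi_1\Pi+\kappa\,Y_t\Pi+\cS,\qquad\kappa:=\partial_1(\bar u_1-g).$$
On the support of $\phi'(\e x_1)-1$ we have $|\e Z_t|\ge2Tr-T|\xi_1|\ge Tr$. The first term is thus in $Z_t\cS$. For the second one, write $\kappa Y_t=-\kappa Z_t+\nu r\kappa y$. Here $\kappa y\in\cS$, since $\kappa$ has compact support in $x_1$. This proves $\dot J_t\in\cF_1[Z_t]$.

By the first assertion, and because $J_t=\pi\sh J_t=J_t\sh\pi$, there is $a\in\cS$ with $\pi\sh Z_t=J_t+\pi\sh a$. Hence
$$\pi\sh Z_t^k=J_t\sh\pi\sh Z_t^{k-1}+\pi\sh a\sh Z_t^{k-1},$$
and \eqref{module} follows by induction on $k$.
\end{proof}

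Fix $N$, and let $W$ be a uniformly bounded family of operators on $L^2$. We say that $W$ is \emph{tame at time $s$} if $WU(-s)\Op(f_\nu\sh a)$ is bounded uniformly in $\e$, for $a$ in any bounded subset of $\cF_N[Z_s]$.

\begin{Prop}\label{tame}
If $W$ is tame at one time of $[-T,T]$, it is tame at all times of $[-T,T]$, with uniform bounds.
\end{Prop}

\begin{proof}
Put $B_k(s)=\Op(f_\nu\sh J_s^k)$ and $G_k(s)=WU(-s)B_k(s)U(s)$. We have $J_s^k\in\cF_k[Z_s]$. Conversely, by \eqref{module} and $f_\nu=f_\nu\sh\pi$, any $a\in\cF_k[Z_s]$ satisfies
\begin{equation}\label{expand}
\Op(f_\nu\sh a)=\sum_{l\le k}B_l(s)A_l+\Oi
\end{equation}
with uniformly bounded operators $A_l$. (Their symbols may be cut off outside a shell containing the support of $f_\nu$ in its interior.) So $W$ is tame at time $s$ exactly when $G_0(s),\dots,G_N(s)$ are uniformly bounded.

Now $\dot f_\nu=0$. By Lemma~\ref{boost} and the Leibniz rule, $(J_s^k)^{\textstyle\cdot}\in\cF_k[Z_s]$. Then \eqref{heis}, \eqref{expand} and \eqref{growth} give
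$$\|G_k'(s)\|\le C\sum_{l\le k}\|G_l(s)\|+\Oi,$$
and Gronwall's lemma concludes the proof.
\end{proof}

\subsection{Dispersion}
We prove Theorem~\ref{main}(\ref{p2}). Let $\zeta(x_1)\in C_c^\infty$ be equal to one near the projection of $\cC$, and let $\tilde\zeta(x_1)\in C_c^\infty$ be equal to one near $\supp\zeta$. We need three facts:
\begin{gather}
\cF_N[Z_0]=\cF_N[y],\label{f1}\\
\zeta\sh\cF_N[Y_t]\subset\cF_N[Z_{-t}],\qquad\zeta\sh\cF_N[Z_{-t}]\subset\cF_N[Y_t].\label{f2}
\end{gather}
The first holds because $r^{\pm1}\in\cS$. For the others, note that $Z_{-t}-Y_t=\nu ry$ and $\tilde\zeta y\in\cS$. Thus $\tilde\zeta\sh Y_t\in\cF_1[Z_{-t}]$ and $\tilde\zeta\sh Z_{-t}\in\cF_1[Y_t]$. By locality, $\zeta\sh X^l=\zeta\sh(\tilde\zeta\sh X)^l$ for any symbol $X$, and \eqref{f2} follows.

\smallskip
\emph{The upper bound.} Take $W=\langle y\rangle^{-N}$. For $a\in\cF_N[Z_0]$, \eqref{f1} allows us to write $f_\nu\sh a=\sum_{l\le N}y^l\sh c_l$ with $c_l\in\cS_c$. So $W$ is tame at time $0$, and hence at time $-t$. By \eqref{f2} we may then take $a=\zeta\sh(1+iY_t)^N$. This shows that
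$$\langle y\rangle^{-N}U(t)F_\nu\,\zeta\,(1+itD_1)^N$$
is uniformly bounded. Summing over $\nu$ and using $|y|\le|x_1|$, we get
$$\|\langle x_1\rangle^{-N}U(t)F\zeta w\|\le C\|\langle tD_1\rangle^{-N}w\|\qquad\text{for all }w\in L^2 .$$
The choices $w=v^P_\e(0)$ and $w=v_{\e,0}$ give the two versions of \eqref{upper}.

\smallskip
\emph{The lower bound.} Take $W=\langle tD_1\rangle^{-N}\zeta\,U(-t)$. For $a\in\cF_N[Z_{-t}]$, \eqref{f2} allows us to write $\zeta\sh f_\nu\sh a=\sum_{l\le N}Y_t^l\sh c_l$ with $c_l\in\cS_c$. So $W$ is tame at time $-t$, and hence at time $0$. By \eqref{f1}, the operator
$$\langle tD_1\rangle^{-N}\zeta\,U(-t)F_\nu(1+iy)^N$$
is uniformly bounded. Apply it to $(1+iy)^{-N}v^P_\e(t)$, sum over $\nu$ and use \eqref{Floc}:
$$\|\langle tD_1\rangle^{-N}v^P_\e(0)\|\le C\|\langle y\rangle^{-N}v^P_\e(t)\|+\Oi .$$
By finite speed of propagation, $v^P_\e(t)$ is supported in $\{|x|\le C/\e\}$ up to $\Oi$. On that set $\langle y\rangle\ge c\langle x_1\rangle$. This proves \eqref{lower}. \qed

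\section{Propagation and trapping of the Rossby waves}\label{rossby}

\subsection{The rays}

\begin{Prop}\label{rays}
The flow $\Phi_t$ is complete on $\{r>0\}$. Let $\cC'\subset\{r>0\}$ be compact. On $\bigcup_{t\in\R}\Phi_t(\cC')$ the function $r$ is bounded from below by a positive constant. If $\tau_R\ne0$ on $\cC'$, then $x_2$ is bounded on that set.
\end{Prop}

\begin{proof}
We consider rays issued from $\cC'$, on their maximal interval of existence. The conserved quantity $\tau_R$ is uniformly bounded on them.

$\bullet$ Let $r_0<\min_{\cC'}r$ be small. By \eqref{hypb}, on $\{r\le r_0\}$ the variable $x_2$ is bounded and $|b'|\ge c>0$. While a ray is in this region,
$$|\xi_1|=r^2\,\frac{|\bar u\cdot\xi-\tau_R|}{|b'|}\le Cr^2,\qquad\frac{dx_1}{dt}=\bar u_1-\frac{b'}{r^2}\Big(1-\frac{2\xi_1^2}{r^2}\Big).$$
For $r_0$ small enough we get $|dx_1/dt|\ge c/r^2$, so $x_1$ is monotone during each stay in the region. Set $\varrho=r^2/b'$. Then $\tau_R=\bar u\cdot\xi-\xi_1/\varrho$, and $\varrho$ does not depend on $x_1$. Therefore $d\varrho/dt=\{\bar u\cdot\xi,\varrho\}=O(r)\mathbf 1_K(x)$, and
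$$\Big|\frac d{dt}\log|\varrho|\Big|\le\frac Cr\,\mathbf 1_K(x)\le C\,\Big|\frac{dx_1}{dt}\Big|\,\mathbf 1_K(x).$$
During one stay, $\log|\varrho|$ varies by at most $C\operatorname{diam}K$. The ray enters the region with $r=r_0$, so $r\ge c\,r_0$ throughout.

$\bullet$ Choose $L$ such that $K$ and $\cC'$ lie in $\{|x_2|<L\}$ and $|b|\ge1$ for $|x_2|\ge L$. In $\{|x_2|\ge L\}$, $\xi_1$ is constant and $dx_2/dt=-2\tau_R\xi_2/r^2$. A ray with $\tau_R=0$ therefore stays in $\{|x_2|\le L\}$.

Suppose $\tau_R\neq0$, and let $\beta_L=\max|b'(\pm L)|$. When the ray enters $\{|x_2|\ge L\}$ we have $|\xi_1|\le r\le\beta_L/|\tau_R|$. During the whole excursion it follows that
$$\Big|\Big(\frac1b\Big)'\Big|\ge\frac{|b'|}{r^2}=\frac{|\tau_R|}{|\xi_1|}\ge\frac{\tau_R^2}{\beta_L}.$$
On the interval swept by $x_2$, the function $1/b$ is thus monotone, of constant sign, and bounded by one. Hence $|x_2|\le L+\beta_L/\tau_R^2$.

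$\bullet$ Along each ray, $x_2$ and $1/r$ are now known to be bounded. So $|dx/dt|\le C$ and $|d\xi/dt|\le C\langle\xi\rangle$, and the ray is global.
\end{proof}

\subsection{Transport and microlocalization}
We complete the proof of Points (\ref{p1}) and (\ref{p3}) of Theorem~\ref{main}. The argument is the usual Egorov construction for systems; see \cite{BG}.

Let $a=\pi_R\sh\gamma\sh\pi_R$ with $\gamma$ scalar. Then $[p,a]=\e\,\pi_R\sh[h,\gamma]\sh\pi_R$. By \eqref{h} and the identity $\Pi_R(d\Pi_R)\Pi_R=0$,
$$\dot a\in\pi_R\sh\big(\partial_t\gamma+\{\tau_R,\gamma\}\big)\sh\pi_R+\e\cB .$$
Let $\chi$ be as in \eqref{polar}. Solving successive transport equations along the complete flow $\Phi_t$, we find
$$a(t)\sim\sum_k\e^k\,\pi_R\sh\gamma_k(t)\sh\pi_R,\qquad\dot a=0,\qquad a(0)=\pi_R\sh\chi\sh\pi_R,$$
with $\gamma_k(t)$ supported in the compact set $\Phi_t(\supp\chi)$. By \eqref{heis} and \eqref{polar}, $v^R_\e(t)=\Op(a(t))v^R_\e(t)+\Oi$.

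Shrinking the support of $\chi$ shows that $v^R_\e(t)$ is microlocalized in $\Phi_t(\cC_R)$. Since $a(t)\in\cB$, the function $v^R_\e(t)$ also satisfies \eqref{polar}, with cutoffs equal to one near its own microsupport. The same argument run backwards gives $\ms v^R_\e(t)=\Phi_t(\cC_R)$. The remaining assertions follow from Proposition~\ref{rays}. \qed

\begin{Rem}\label{counter}
The hypothesis in Theorem~\ref{main}(\ref{p3}) cannot be omitted, even under the assumptions of \cite{GPS}. Take $b=1+x_2^2$, any current supported in $\{x_2<0\}$, and $v_{\e,0}=(a(x)e^{ix_1/\e},0,0)$ with $a\in C_c^\infty$ and $a(0)\ne0$. Since $\Pi_R(1,0,0)^T\neq0$, we have $\cC_R=\supp a\times\{(1,0)\}$. For small $s>0$, the ray issued from $x=(0,s)$, $\xi=(1,0)$ runs along the curve
$$\xi_2^2=\frac{x_2}s\big(1+(1+s^2)^2\big)-1-(1+x_2^2)^2 .$$
The right-hand side is strictly concave in $x_2$. It has two simple zeros $s<s'$, and $s'\to\infty$ as $s\to0$. The curve is closed and contains no equilibrium, so the ray reaches $x_2=s'$. Thus $\bigcup_{t>0}\ms v^R_\e(t)$ is unbounded in $x_2$. No other decomposition avoids this, since a Poincar\'e part which is locally $\Oi$ does not contribute to the microsupport.
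\end{Rem}

\subsection{Trapping}
We now prove Theorem~\ref{main}(\ref{p4}). Set $\Lambda=P/\e$, so that $U(t)=e^{-it\Lambda/\e}$. On the lines $\Gamma_\pm=\{\operatorname{Im}E=\pm(m+1)\e\}$, the resolvent $\cR(E)=(\Lambda-E)^{-1}$ satisfies $\|\cR(E)\|\le\e^{-1}$.

By \eqref{polar} and a partition of unity, $v^R_\e(0)$ is, modulo $\Oi$, a finite sum of terms
\begin{equation}\label{piece}
w=\Op(\pi_R\sh\chi)v^R_\e(0),\qquad\chi\in C_c^\infty(\cT_\rho),
\end{equation}
with $\tau_R$ of constant sign on $\supp\chi$. For such a term, choose compact intervals $I_1$ and $I$ with
$$\tau_R(\supp\chi)\subset\operatorname{int}I_1,\qquad I_1\subset\operatorname{int}I,\qquad I\subset\{|E|>E_\rho\}.$$

\subsubsection{Resolvent estimates}
Adding the potential vorticity equation to the system gives the $4\times3$ operator
$$L_E=\begin{pmatrix}P-\e E\\Q(\Lambda-E)\end{pmatrix}.$$
By \eqref{PV} it contains no negative power of $\e$. For $E\in\Gamma_\pm$ with $\re E\in I$, its principal symbol is
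$$\ell_E=\begin{pmatrix}H\\ ib'e_2^T+(\bar u\cdot\xi-\re E)\,n^*\end{pmatrix}.$$
By \eqref{PV2}, $\ell_E$ is injective wherever $r>0$ and $\tau_R\neq\re E$. Outside $K$ the operator $L_E$ has order one. Moreover $|Hz|^2+|n^*z|^2=r^2|z|^2$ for $z\in\mathbf C^3$, and $0\notin I$. Hence, for $x$ in a bounded subset of $\R^2\setminus K$ and $|\xi|$ large,
\begin{equation}\label{elliptic}
|\ell_E\,z|\ge c\,\langle\xi\rangle\,|z| .
\end{equation}

\begin{Prop}\label{resolvent}
Let $\Omega$ be a neighborhood of $K$. The following bounds are uniform for $E\in\Gamma_\pm$ with $\re E\in I$.
\begin{enumerate}
\item If $w$ is microlocalized in a compact subset of $\cT_\rho$, then
$$\|\cR(E)w\|_{L^2(\R^2\setminus\Omega)}=\Oi.$$
\item If $b\ne0$ on $K$, $I\subset\{|E|>E_K\}$, and $w\in L^2$ is supported in $K$, then
$$\|\cR(E)w\|_{L^2(\R^2\setminus\Omega)}\le Ce^{-c/\e}\|w\|.$$
\end{enumerate}
\end{Prop}

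\begin{proof}
Write $z=\cR(E)w$, so that $L_Ez=(\e w,Qw)$. Let $\delta>0$ be small. Take $\theta\in C_c^\infty(\Omega)$ equal to one near $K$ and supported in the $\delta$-neighborhood of $K$.

(1) Let $\vartheta\in C^\infty(\R)$ vanish on $]-\infty,\rho-\delta]$ and equal one on $[\rho-\delta/2,\infty[$. Put $\Theta=\theta(x)\vartheta(r)$ and $\cN=\supp d\Theta$. Then $\Theta$ is a scalar symbol of order zero, equal to one near $\cT_\rho$.

As $\delta\to0$, any sequence of points of the sets $\cN$ has a subsequence of one of two types. Either it converges to a point of $\Sigma_\rho$, or $x\notin K$ and $|\xi|\to\infty$, in which case $\tau_R\to0$. So for small $\delta$, $\tau_R$ stays at a positive distance from $I$ on $\cN$. Moreover $r\ge\rho-\delta$ on $\cN$, and outside a compact part of $\cN$ we have $x\in\supp\nabla\theta$. Consequently $L_E$ has order one near $\cN$, and \eqref{elliptic} holds on all of $\cN$.

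Let $\widehat\Theta$ be the properly supported quantization of $\Theta$. Since $\Theta$ is scalar, $[\Lambda,\widehat\Theta]$ is a uniformly bounded pseudodifferential operator of order zero, with symbol supported in $\cN$. We apply the elliptic parametrix construction \cite[Appendix E.2]{DZ}, starting from the left inverse $(\ell_E^*\ell_E)^{-1}\ell_E^*$. It gives an operator $G_E$ of order $-1$, with symbol supported in $\cN$, such that
$$[\Lambda,\widehat\Theta]=G_EL_E+\Oi\quad\text{in }\mathcal L(L^2).$$
As $w$ is microlocalized away from $\cN$ and $\|z\|\le C/\e$, we obtain
$$[\Lambda,\widehat\Theta]z=G_E(\e w,Qw)+\Oi=\Oi.$$
Therefore
\begin{equation}\label{cut}
(1-\widehat\Theta)z=\cR(E)\big((1-\widehat\Theta)w-[\Lambda,\widehat\Theta]z\big)
\end{equation}
is $\Oi$. Since $\widehat\Theta z$ is $\Oi$ outside $\Omega$, this proves (1).

(2) For small $\delta$, the set $\supp\nabla\theta$ has a bounded open neighborhood $\mathcal V$ whose closure is disjoint from $K$, and on whose closure $b\ne0$ and $|b'|/(2|b|)<\operatorname{dist}(0,I)$. There $|\tau_R|\le|b'|/(2|b|)$, so \eqref{elliptic} holds for all $\xi$. By the same parametrix construction, for small $\e$,
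\begin{equation}\label{apriori}
\|\psi\|\le C\|L_E\psi\|
\end{equation}
for smooth $\psi$ supported in a given compact subset of $\mathcal V$. In $\mathcal V$ we have $L_Ez=0$, so $z$ is smooth there.

Take real functions $\varphi,\zeta\in C_c^\infty(\mathcal V)$, with $\varphi=1$ on $\supp\nabla\theta$ and $\zeta=1$ near $\supp\varphi$. As $L_E$ has order one in $\mathcal V$, conjugating it by $e^{\sigma\varphi/\e}$ adds a matrix of size $O(\sigma)$. For a small fixed $\sigma>0$, this term is absorbed in \eqref{apriori}, and
$$\|e^{\sigma\varphi/\e}\zeta z\|\le C\|e^{\sigma\varphi/\e}[L_E,\zeta]z\|\le C\|z\|.$$
The last inequality holds because $\varphi=0$ on $\supp\nabla\zeta$. Thus $\|z\|_{L^2(\supp\nabla\theta)}\le C\e^{-1}e^{-\sigma/\e}\|w\|$.

Now use \eqref{cut} with $\theta$ in place of $\widehat\Theta$. We have $(1-\theta)w=0$, and $[\Lambda,\theta]$ is a bounded matrix supported in $\supp\nabla\theta$. This proves (2).
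\end{proof}

\subsubsection{Filtering in time}
Since $\Lambda$ is not self-adjoint, we localize in frequency with an entire function. For $w\in L^2$ define
$$\hat w(E)=\int_\R e^{isE/\e}e^{-s^2/2\e}\,U(s)w\,ds,\qquad\mathcal Gw=\frac1{2\pi\e}\int_{I_1}\hat w(E)\,dE .$$
By \eqref{growth}, $\|\mathcal G\|\le C/\e$.

\begin{Lem}\label{filter}
For every $w\in L^2$ and $t\in\R$,
\begin{equation}\label{laplace}
\|U(t)\mathcal Gw\|_{L^2(\R^2\setminus\Omega)}\le Ce^{(m+1)|t|}\Big(\sup_{E\in\Gamma_\pm,\ \re E\in I}\|\cR(E)w\|_{L^2(\R^2\setminus\Omega)}+e^{-c/\e}\|w\|\Big).
\end{equation}
If $w$ is given by \eqref{piece}, then $\mathcal Gw=w+\Oi$.
\end{Lem}

\begin{proof}
Consider the entire function
$$\Psi(E)=(2\pi\e)^{-1/2}\int_{I_1}e^{-(E-E')^2/2\e}\,dE'.$$
A Gaussian integration shows that $\mathcal G=\int k(s)U(s)\,ds$, where
$$k(s)=\frac1{2\pi\e}\int\Psi(E)e^{isE/\e}\,dE$$
and the last integral may be taken over any horizontal line. In $U(t)\mathcal G=\int k(s-t)U(s)\,ds$, use the line $\Gamma_+$ for $s>0$ and the line $\Gamma_-$ for $s<0$. The integrals converge absolutely, and integrating first in $s$ gives
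$$U(t)\mathcal G=\frac1{2\pi i}\Big(\int_{\Gamma_+}-\int_{\Gamma_-}\Big)e^{-itE/\e}\,\Psi(E)\,\cR(E)\,dE .$$
On $\Gamma_\pm$ we have $|e^{-itE/\e}|\le e^{(m+1)|t|}$ and $|\Psi(E)|\le C\exp(-\operatorname{dist}(\re E,I_1)^2/2\e)$. The part $\re E\notin I$ is therefore exponentially small, and \eqref{laplace} follows.

Now let $w$ be given by \eqref{piece}. By Fourier inversion,
$$w-\mathcal Gw=\frac1{2\pi\e}\int_{\R\setminus I_1}\hat w(E)\,dE.$$
Fix an integer $j$. As $p\sh\pi_R=\e h$, the functions $\Lambda w$ and $\Lambda^2w$ are bounded in $L^2$. Two integrations by parts give $\|\hat w(E)\|\le CE^{-2}$, so the region $|E|\ge\e^{-j}$ contributes $O(\e^{j-1})$.

Let $E\in\R\setminus I_1$ with $|E|\le\e^{-j}$. By \eqref{h}, $h-E\pi_R$ is invertible in $\cB$ near $\supp\chi$, uniformly in $E$. So for each integer $l$ there is $c_l\in\cS_c$, bounded uniformly in $E$ and supported in $\supp\chi$, with $(\e^{-1}p-E)^l\sh c_l=\pi_R\sh\chi$. Hence $w=(\Lambda-E)^lw_l+\Oi$, where $w_l=\Op(c_l)v^R_\e(0)$ is bounded in $L^2$. Since
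$$e^{isE/\e}U(s)(\Lambda-E)^lw_l=(i\e\partial_s)^l\big(e^{isE/\e}U(s)w_l\big),$$
we can move the $l$ derivatives onto the Gaussian. Each one gains a factor $\e^{1/2}$, so $\|\hat w(E)\|\le C_{j,l}\,\e^{l/2}$. As $l$ and $j$ are arbitrary, the lemma is proved.
\end{proof}

\subsubsection{End of the proof of Theorem~\ref{main}}
For each term \eqref{piece}, Lemma~\ref{filter} and Proposition~\ref{resolvent}(1) show that $U(t)\mathcal Gw$ satisfies \eqref{trap1}. The sum of the functions $\mathcal Gw$ differs from $v^R_\e(0)$ by $\Oi$. By \eqref{growth}, this difference contributes $\Oi e^{m|t|}$. This proves \eqref{trap1}.

Under the additional assumptions of \eqref{trap2}, we can take $\rho<\min_K|b|$ in all the terms \eqref{piece}. Each $w$ is microlocalized above the interior of $K$. So $\mathbf 1_Kw=w+\Oi$, and $\mathcal G\mathbf 1_Kw=w+\Oi$. Redefine $v^R_\e(0)$ as the sum of the functions $\mathcal G\mathbf 1_Kw$, and put the $\Oi$ difference into $v^P_\e(0)$. This choice does not depend on $\Omega$. Now \eqref{trap2} follows from \eqref{laplace} and Proposition~\ref{resolvent}(2). \qed

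\subsection{The size of the trapped set}
We prove Theorem~\ref{size}.

\smallskip
(\ref{q1}) Above $K$ we have $|\tau_R-\bar u\cdot\xi|\le\beta/r$, and $\bar u=0$ on $\partial K$. Hence $E_\rho\le V\rho+\beta/\rho$. If $\beta>0$, take $\rho=\sqrt{\beta/V}$, so that $E_\rho\le2\sqrt{V\beta}$. The condition $|\bar u\cdot\xi|>3\sqrt{V\beta}$ implies $x\in K$, $r>3\rho$ and $|\tau_R|>\frac83\sqrt{V\beta}$. The point thus belongs to $\cT_\rho$. If $\beta=0$, take $\rho$ small enough, depending on the point.

\smallskip
(\ref{q2}) Choose $x^0\notin K$ close to a point of $\partial K$ where $|b'|/(2|b|)>|E|$. Let $x^1$ be a point of $K$ nearest to $x^0$. Then $\bar u(x^1)=0$, and the same strict inequality holds at $x^1$. The set $\{\xi:\tau_R(x^1,\xi)=E\}$ is the circle
$$\Big(\xi_1+\frac{b'}{2E}\Big)^2+\xi_2^2=\frac{b'^2}{4E^2}-b^2>0 .$$
On it the velocity $\nabla_\xi\tau_R$ is normal and does not vanish, so it takes every direction. Choose $\xi$ such that it points to $x^0$. The corresponding ray enters the open disk of center $x^0$ and radius $|x^0-x^1|$, which is disjoint from $K$.

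The set $\{\bar u\ne0\}$ is dense in $K$. By the implicit function theorem and the continuity of the flow, some ray with $\tau_R=E$ starts in that set and enters the same disk.

\smallskip
(\ref{q3}) We first find a closed streamline near which the period is not constant. The current has a compactly supported stream function. By Sard's theorem, the union $\mathcal O$ of its nontrivial closed streamlines is nonempty. It is also open and bounded, and the period is a smooth function on it.

Suppose the period is equal to a constant $T_0$ on a component $\mathcal O_0$ of $\mathcal O$. A given streamline of $\mathcal O_0$ encloses a zero $x^0$ of $\bar u$. By connectedness, all the streamlines of $\mathcal O_0$ wind around $x^0$. Any $x^*\in\partial\mathcal O_0$ is fixed by the time $T_0$ flow of $\bar u$ and is not in $\mathcal O$, so $\bar u(x^*)=0$. The streamlines of $\mathcal O_0$ through points tending to $x^*$ have period $T_0$, and therefore shrink to $x^*$. This forces $x^*=x^0$. But the boundary of a nonempty bounded open subset of $\R^2$ cannot be a single point.

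Consequently there is an annulus in $K$, with coordinates $(s,\vartheta)\in[-1,1]\times\R/\mathbf Z$, in which $\bar u=\omega(s)\partial_\vartheta$ and $\omega\omega'\ne0$. Let $(\sigma,k)$ be the dual variables. Then $\tau_R=\omega(s)k+q$, where $q$ is a symbol of order $-1$ at large frequencies. Consider a ray with $|\tau_R-E|<|E|/2$. As long as $|s|\le1$ and $|\sigma|$ is large, we can substitute $k=(\tau_R-q)/\omega$ in Hamilton's equations and obtain
$$\frac{d\sigma}{dt}=-\tau_R\,\frac{\omega'(s)}{\omega(s)}+O(|\sigma|^{-1}),\qquad\frac{ds}{dt}=O(\sigma^{-2}).$$

Let $\cT'$ be the open set where $|s|<1/2$, $|\tau_R-E|<|E|/2$, $|\sigma|>L$, and $\sigma$ has the sign of $-E\omega'/\omega$. It intersects $\{\tau_R=E\}$, as one sees by varying $k$. For $L$ large, a ray issued from $\cT'$ satisfies $|\sigma(t)|\ge L+ct$ while it is in the annulus. Hence $|s(t)-s(0)|\le C/L<1/2$, and the ray stays in the annulus for all $t\ge0$. The assertion on $v^R_\e$ follows from Theorem~\ref{main}(\ref{p1}). \qed

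\subsection{Perspectives}
Several questions are not settled here. We have kept the assumption $\cC\subset\{r>0\}$; removing it would require a description of the equatorial Kelvin and mixed Rossby--gravity waves. Theorem~\ref{size} does not classify all the rays, since below the threshold both capture and exit from the current occur. The factor $e^{(m+1)|t|}$ in \eqref{trap1} and \eqref{trap2} comes from the non-self-adjoint part of $P$, and our method cannot reach longer times without information on the stability of the current. Finally, we have only considered the linear problem.

\end{document}
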